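# Coulomb interaction and weak disorder at quantum Hall critical points beyond the 1/N expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the $1/r$ Coulomb interaction and random mass, scalar and vector potentials act on the transition between a quantum Hall state and an insulator. We expand neither in the number $N$ of Dirac fermions nor in the statistical angle. For a conformal clean critical point with $\nu>1$, the one-loop flow depends on only two numbers of the clean theory, and positivity of energy fixes all its signs. The weak Coulomb interaction is marginally irrelevant at every clean conformal critical point, whatever the value of $\nu$. With disorder and $\nu>1$, the one-loop flow has an attractive surface of $z=1$ fixed points on which the Coulomb, scalar and vector couplings are all nonzero. At third order the vector disorder grows, with a coefficient that we show to be strictly positive. The surface therefore governs lengths up to $\exp(\mathrm{const}/\Delta^2)$, and then gives way to a runaway flow. There is no perturbative fixed point with all three disorders present, for any $N$ or statistical angle. At large $N$ we extend this conclusion to any finite Coulomb coupling.

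## I. Introduction

Ludwig, Fisher, Shankar and Grinstein [1] described the integer quantum Hall transition by a disordered Dirac fermion. A random vector potential alone gives a line of fixed points, whereas generic disorder flows to strong coupling. Transitions out of fractional states in a periodic potential are described by attaching flux to the fermions [2]. Ye and Sachdev [3] added the Coulomb interaction and reported a clean fixed line at order $1/N$.

Ye [4] then included all three kinds of disorder at the same order. He proposed a stable fixed segment for the integer transition and a partly stable fixed plane for the fractional one. He left open whether a fixed point exists with every coupling nonzero.

Later studies treated graphene [5–7], QED$_3$ [8,9], the $O(2N)$ model [11] and the anyon model itself [10]. Lee and Mulligan [10] found at large $N$ that the Coulomb interaction is irrelevant at every statistical angle, and that generic disorder runs away. These works expand around a free or large-$N$ theory, as do the standard treatments of the Coulomb interaction at the superfluid transition [12]. The case of physical interest, $N=1$, has no such small parameter. It has also been argued from gauge invariance that vector disorder is exactly marginal [9,11].

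Conformal perturbation theory needs no small parameter in the clean theory. Aharony and Narovlansky [13] used it to express the disorder-induced shift of $z$ through the stress tensor. Ganesan, Lucas and Radzihovsky [14] applied this idea to a random chemical potential, and evaluated the coefficient for a holographic model.

In this paper we combine that approach with the conformal collider bounds and the Ward identities of the stress tensor. The main results, which are new to our knowledge, are the following.

1. Equation (11) gives the one-loop dynamic exponent, exactly in $N$ and in the statistical angle. Its three coefficients are strictly positive in every unitary theory.
2. Equations (15)–(17) show that vector disorder is marginally relevant at third order when $\nu>1$. The only possible exception is pure vector disorder in a theory whose $\langle JJT\rangle$ has the free-fermion form.
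3. The question left open in Ref. [4] has a negative answer in weak-disorder perturbation theory, at any $N$. At large $N$ this holds for any finite Coulomb coupling.

Section II sets up the renormalization group (RG). Sections III and IV contain the one-loop and third-order calculations. Section V treats large $N$ and compares with Refs. [3,4]. Two free-field calculations are given in the Appendix.

We study the Hamiltonian

$$
H=H_0+\frac{e^2}{2}\int d^2x\,d^2y\,\frac{\rho(x)\rho(y)}{|x-y|}+\int d^2x\,\big[M\mathcal O+V\rho-\mathbf A\cdot\mathbf j\big],\tag{1}
$$

completed by any contact terms that gauge invariance requires. Here $J_\mu=(\rho,\mathbf j)$ is the electric current, and the tuning operator $\mathcal O$ has dimension $3-1/\nu$.

In the anyon model, $H_0$ describes $N$ two-component Dirac fermions with statistical angle $\theta/N$, and $\mathcal O=\bar\psi\psi$. Sections II–IV use only the following assumptions.

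- $H_0$ is a unitary conformal field theory (CFT) in $2+1$ dimensions. All relevant uniform couplings are tuned to criticality.
- Among neutral operators that respect the remaining symmetries, such as flavor, $J$ and the stress tensor $T$ are the only conserved currents of spin 1 and 2.
- In the same sector, no scalar has dimension exactly 3, and every scalar other than $\mathcal O$ has dimension greater than 2.

The fields $M$, $V$ and $A_i$ are independent Gaussian white noises. In units of the running velocity $v$, their variances are $\Delta_M,\Delta_V,\Delta_A$, and the Coulomb coupling is

$$
\alpha=e^2/v .\tag{2}
$$

Our variances are twice the couplings in the replicated action of Ref. [4]. The RG parameter $l$ is the logarithm of the length scale.

## II. Renormalization group formulation

In a given sample, split each potential into fast and slow Fourier components. The operator product expansion (OPE) converts products of fast components into local perturbations. These include corrections $\delta V$ and $\delta\mathbf A$ to the slow potentials.

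Gauge invariance requires the slow potentials to enter these local terms through covariant derivatives and field strengths. To leading order in gradients, $\delta V$ and $\delta \mathbf A$ thus depend only on the fast components. They are statistically independent of the slow potentials, so the variances add. This is analogous to the statistical tilt symmetry of random elastic media [15].

Expand the correction in Wick-ordered products of the fast fields $\Phi=M,V,A_i$:

$$
\delta A_j(q)=\sum_{m\ge2}\frac1{m!}\int_{k_1+\dots+k_m=q}K^{(m)}_j(k_1,\dots,k_m)\,:\!\Phi(k_1)\cdots\Phi(k_m)\!: .\tag{3}
$$

Wick products of different degrees are orthogonal. Hence, for $q\to0$,

$$
\delta\Delta_A=\frac12\sum_{j}\sum_{m\ge 2}\frac1{m!}\int_{k_1+\dots+k_m=0}\big|K^{(m)}_j\big|^2\,\Delta_{\Phi_1}\cdots\Delta_{\Phi_m},\tag{4}
$$

where the types of field are also summed. The same reasoning applies to $\delta V$.

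The Coulomb kernel $2\pi e^2/|k|$ is nonanalytic, so local terms cannot renormalize $e^2$ [12]. With $z-1=-d\ln v/dl$, the flow is

$$
\frac{d\alpha}{dl}=(z-1)\alpha,\qquad
\frac{d\Delta_V}{dl}=2(z-1)\Delta_V+S_V,\qquad
\frac{d\Delta_A}{dl}=S_A .\tag{5}
$$

The sources $S_A$ and $S_V$ are the rates of growth of Eq. (4) and of its scalar counterpart. At their first nonvanishing order they are sums of squares. Gauge invariance forbids a multiplicative renormalization of $\Delta_A$, but it does not forbid $S_A$.

Two currents cannot produce a vector operator $W$. Conservation makes the OPE coefficient of $J_\mu(p)J_\nu(-p)$ transverse in both indices. With $\Pi_{\mu\nu}=\delta_{\mu\nu}-\hat p_\mu\hat p_\nu$, the only candidates are

$$
\Pi_{\mu\nu}\,\hat p\cdot W,\qquad \epsilon_{\mu\nu\rho}\hat p_\rho\,\hat p\cdot W .
$$

Both are odd under the exchange $(\mu,p)\leftrightarrow(\nu,-p)$, and so are excluded.

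A two-current kernel $K^{(2)}$ can therefore arise only after dressing by $\alpha$ or by disorder. It enters Eq. (4) at fourth order. In the absence of mass disorder, $S_A$ and $S_V$ begin at third order, and at that order they do not involve $\alpha$.

## III. One-loop calculation at arbitrary N

Conformal invariance allows three structures in the correlator of two currents and the stress tensor [16]:

$$
\langle JJT\rangle=n_F\langle JJT\rangle_F+n_B\langle JJT\rangle_B+n_{\rm odd}\langle JJT\rangle_{\rm odd}.\tag{6}
$$

The labels $F$ and $B$ denote one Dirac fermion and one complex scalar, each of unit charge. The last structure is odd under parity.

The two free theories have equal $\langle JJ\rangle$ and equal $\langle TT\rangle$. In units of these, let the two-point functions of $H_0$ be $c_J>0$ and $c_T>0$. The Ward identity gives $c_J=n_F+n_B$.

Positivity of the energy flux [17] implies $a_2^2+\alpha_j^2\le4$, where $a_2=-2(n_F-n_B)/(n_F+n_B)$ and $\alpha_j$ is proportional to $n_{\rm odd}/c_J$ [18]. Therefore

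$$
n_F\ge0,\qquad n_B\ge0,\qquad n_F+n_B=c_J>0 .\tag{7}
$$

The customary parameter $\gamma$ is given by $12\gamma=(n_F-n_B)/c_J$.

The coefficient of $T$ in $J\times J$ is linear in $\langle JJT\rangle/c_T$. It scales as $1/|x|$, so its Fourier transform has no contact ambiguity. (This OPE was used for high-frequency transport in Ref. [19].) Its parity-even part is thus $n_F/c_T$ times the fermion result plus $n_B/c_T$ times the boson result.

Consider first the static potentials $Ve^{ik\cdot x}+\text{c.c.}$ and $\hat{\mathbf n}Ae^{ik\cdot x}+\text{c.c.}$, with $\hat{\mathbf n}\perp\mathbf k$. Combining Eqs. (A2) and (A3) of the Appendix, the second-order term containing $T$ is

$$
\begin{aligned}
\delta H=-\frac{4}{c_Tk^2}\int d^2x\,\Big[&\big(n_B|V|^2+n_F|A|^2\big)T_{00}+\big(n_F|V|^2+n_B|A|^2\big)\hat n_i\hat n_jT_{ij}\\
&-c_J\,(VA^*+V^*A)\,\hat{\mathbf n}\cdot\mathbf P\Big]+\text{parity-odd term},
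\end{aligned}\tag{8}
$$

where $\mathbf P$ is the momentum density. The parity-odd term has one $\epsilon$ tensor and an odd number of factors $\hat k$. It drops out of the disorder average.

To average, replace $|V|^2$ by $\frac12\Delta_V\int d^2k/(2\pi)^2$, and likewise $|A|^2$. The factor $\frac12$ counts each pair $\pm\mathbf k$ once. Tracelessness of $T$ turns $\hat n_i\hat n_jT_{ij}$ into $T_{00}/2$. A term $\varepsilon\int T_{00}$ multiplies $H_0$, and hence $v$, by $1+\varepsilon$. Thus

$$
\frac{d\ln v}{dl}\Big|_{\rm disorder}=-\frac{(n_F+2n_B)\Delta_V+(2n_F+n_B)\Delta_A}{2\pi c_T}.\tag{9}
$$

In the Coulomb term, an operator of dimension $D$ in $\rho\times\rho$ is multiplied by $\int d^2y\,|y|^{D-5}$. Scalars with $D<3$ shift the critical point, and total derivatives drop out. A logarithm requires $D=3$, which leaves only $T$.

The angular integral selects $T_{00}$. Since the Coulomb kernel is invariant under reflections, $n_{\rm odd}$ does not contribute. The free values of $d\ln v/dl$ are $\alpha/4$ for the fermion and $5\alpha/16$ for the boson (Appendix), so

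$$
\frac{d\ln v}{dl}\Big|_{\rm Coulomb}=\frac{4n_F+5n_B}{16c_T}\,\alpha .\tag{10}
$$

Altogether,

$$
\boxed{\;z-1=b_V\Delta_V+b_A\Delta_A-b_C\,\alpha\;}
$$

$$
b_V=\frac{n_F+2n_B}{2\pi c_T},\qquad b_A=\frac{2n_F+n_B}{2\pi c_T},\qquad b_C=\frac{4n_F+5n_B}{16c_T}.\tag{11}
$$

**By Eq. (7), all three coefficients are strictly positive.**

As a check, the Einstein–Maxwell model of Ref. [14] has $c_J=16$, $c_T=256$ and $n_F=n_B$. Equation (11) gives $z-1=3\Delta_V/64\pi$, which agrees with the gravitational calculation there. A second check appears in Sec. V.

We now solve the flow in three cases.

***Coulomb interaction alone.*** Here

$$
\frac{d\alpha}{dl}=-b_C\alpha^2,\qquad \frac14\,\frac{c_J}{c_T}\le b_C\le\frac5{16}\,\frac{c_J}{c_T}.\tag{12}
$$

The interaction is marginally irrelevant for every $N$, $\theta$ and $\nu$, and the velocity grows as $v\simeq v_0+b_Ce^2l$.

The result also covers the superfluid–insulator transition. The bootstrap values for the $O(2)$ model are $c_J\approx0.9044$, $c_T\approx0.9441$ [21] and $\gamma=-0.0808(5)$ [20]. They give $b_C\approx0.298$.

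***Disorder alone, $\nu>1$.*** Mass disorder is irrelevant and can be dropped. Equation (11) gives $z>1$, so a random scalar potential is always marginally relevant.

***Coulomb interaction and disorder, $\nu>1$.*** Through second order, Eq. (5) conserves $\Delta_A$ and $R=\Delta_V/\alpha^2$. At one loop the remaining equation is

$$
\frac{d\ln\alpha}{dl}=b_VR\,\alpha^2-b_C\,\alpha+b_A\Delta_A .\tag{13}
$$

It has two positive zeros $\alpha_-<\alpha_+$ when

$$
0<\frac{\Delta_V\Delta_A}{\alpha^2}<\frac{b_C^2}{4b_Vb_A}=\frac{\pi^2}{256}\left[8+\frac{9n_B^2}{(n_F+2n_B)(2n_F+n_B)}\right].\tag{14}
$$

This threshold lies between $\pi^2/32\approx0.31$ and $25\pi^2/512\approx0.48$ in every theory.

All initial values $0<\alpha<\alpha_+$ flow to $\alpha_-$. The points $\alpha_-$ form an attractive two-parameter surface with $z=1$. On it $b_V\Delta_V<b_A\Delta_A$, and the approach is governed by the exponent $b_A\Delta_A-b_V\Delta_V$. The Coulomb, scalar and vector couplings are all nonzero there.

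The condition $\nu>1$ is met, for example, at large $N$ and large $\theta$. For $\theta\to\infty$ the dimension of $\bar\psi\psi$ tends to the QED$_3$ value $2+128/(3\pi^2N)$ [22].

## IV. Third-order calculation

Take $\nu>1$ first. The leading source comes from $K^{(3)}$, the coefficient of $\mathbf j$ in the product of three static currents. This kernel is homogeneous of degree $-2$, so Eq. (4) is logarithmic:

$$
S_A=s_0\Delta_A^3+s_1\Delta_V\Delta_A^2+s_2\Delta_V^2\Delta_A+s_3\Delta_V^3,\qquad s_m\ge0 .\tag{15}
$$

Each $s_m$ is the integral of $|K^{(3)}|^2$ over triangles $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ of fixed size. To show that it is positive, it suffices to show that the kernel is not identically zero. We do this in the limit $k_3\ll k_1\simeq k_2$, where it can be computed.

In this limit the two hard potentials fuse into gauge-covariant local operators, in the background of the soft potential. An operator of dimension $D$ then combines with the soft potential to give $\mathbf j$. Its contribution scales as $k_1^{1-D}k_3^{D-3}$.

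Since $\nu>1$, every scalar has $D>2$, and this contribution is square integrable at $k_3=0$. The $s_m$ are therefore finite. They already include the feedback of the induced mass disorder.

Only terms with $D\le3$ survive in $k_1^2K^{(3)}$ as $k_3\to0$. Vectors are absent by Sec. II. Descendants of scalars have $D>3$. Terms containing the soft field strength are either c-numbers or have $D\ge4$. This leaves scalar primaries and $T$.

Scalars appear with the structures $\Pi_{\mu\nu}$ and $\epsilon_{\mu\nu\rho}\hat k_\rho$. Their dependence on angles lets us project them out, as follows.

***Two scalar potentials and one vector potential.*** Let the hard pair be $V(\mathbf k_1)$ and $\hat{\mathbf n}A(\mathbf k_2)$, with $\hat{\mathbf n}\perp\mathbf k_1$. Keep the part of the kernel that is even under $\mathbf k_1\to-\mathbf k_1$ at fixed $\hat{\mathbf n}$ and $\mathbf k_3$.

For these components $\Pi_{0i}=0$, and the $\epsilon$ structure is odd. The scalars therefore drop out, and so does the parity-odd term of Eq. (8). What remains is

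$$
\delta H=\int d^2x\;\mathbf u\cdot\mathbf P,\qquad \mathbf u=\frac{4c_J}{c_T}\,\frac{V(\mathbf k_1)A(\mathbf k_2)}{k_1^2}\;\hat{\mathbf n}\,e^{-i\mathbf k_3\cdot\mathbf x}.
$$

Choose $\mathbf k_3\parallel\hat{\mathbf n}$, so that $\mathbf u=\nabla\chi$ for some $\chi$. To first order in $\mathbf u$, this perturbation places the CFT in the metric

$$
-dt^2+(d\mathbf x-\mathbf u\,dt)^2=-(dt+d\chi)^2+d\mathbf x^2 .
$$

The metric is flat in the time coordinate $t'=t+\chi$. In this coordinate the soft potential becomes

$$
-V\,dt=-V\,dt'+V\,\mathbf u\cdot d\mathbf x .
$$

It has acquired a uniform vector potential $\delta\mathbf A=V(\mathbf k_3)\,\mathbf u$. The component along $\hat{\mathbf n}$ gives

$$
\lim_{k_3\to0}k_1^2\,K^{(3)}_{VVA}\big|_{\rm even}=\frac{4c_J}{c_T}\neq0,\qquad\text{so}\qquad s_2>0\ \text{ always.}\tag{16}
$$

***Three vector potentials.*** Let both hard fields be polarized along $\hat{\mathbf n}\perp\mathbf k_1$. The scalar terms do not depend on the direction of $\hat{\mathbf n}$. The parity-odd term vanishes, because the pair is symmetric under $\mathbf k_1\to-\mathbf k_1$. By Eq. (8), the only term that depends on $\hat{\mathbf n}$ is

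$$
\delta H=-\int d^2x\;f\,\hat n_i\hat n_jT_{ij},\qquad f=\frac{4n_B}{c_T}\,\frac{A(\mathbf k_1)A(\mathbf k_2)}{k_1^2}\,e^{-i\mathbf k_3\cdot\mathbf x}.
$$

Take $\mathbf k_3$ along $x$ and the soft vector potential along $y$. Compare the two orientations $\hat{\mathbf n}_\pm=(1,\pm1)/\sqrt2$.

The difference of the two perturbations is $-2\int f(x)\,T_{xy}$. To first order it corresponds to the spatial metric $dx^2+(dy+2f\,dx)^2$, which is again flat. With $dy'=dy+2f\,dx$, the soft potential becomes

$$
A_y\,dy=A_y\,dy'-2fA_y\,dx .
$$

The last term is a uniform vector potential along $x$. Hence

$$
\lim_{k_3\to0}k_1^2\,\big[K^{(3)}_{AAA}(\hat{\mathbf n}_+)-K^{(3)}_{AAA}(\hat{\mathbf n}_-)\big]=-\frac{8n_B}{c_T},\qquad\text{so}\qquad s_0>0\ \text{ if }n_B>0 .\tag{17}
$$

For free fermions the right side vanishes, in keeping with the exact fixed line of Ref. [1]. Equation (16) is checked directly in the Appendix.

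We can now treat each value of $\nu$.

***Case $\nu>1$.*** Equations (15)–(17) give $S_A>0$ whenever $\Delta_A>0$, unless both $\Delta_V=0$ and $n_B=0$. Apart from that exception, no perturbative fixed point has $\Delta_A>0$. In particular, vector disorder is not exactly marginal when $n_B>0$.

The surface of Sec. III is nevertheless long-lived. Let $\alpha,\Delta_V,\Delta_A$ all be of order $\Delta\ll1$, away from the threshold (14).

1. The flow reaches the surface on a scale $l\sim1/\Delta$.
2. The quantities $\Delta_A$ and $R$ then increase at relative rates of order $\Delta^2$. During this drift $z-1=d\ln\alpha/dl=O(\Delta^2)$.
3. The zero $\alpha_-$ increases with both $\Delta_A$ and $R$, so $\Delta_V=R\alpha_-^2$ does not decrease. Since $d\ln\Delta_A/dl\ge s_2\Delta_V^2$, the threshold (14) is reached at $l\sim1/\Delta^2$.
4. The two zeros merge there, and the flow runs away.

The Coulomb interaction thus extends the weak-disorder critical regime from lengths $e^{{\rm const}/\Delta}$ to lengths $e^{{\rm const}/\Delta^2}$.

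***Case $\nu=1$.*** Now $\Delta_M$ is marginal. Conservation restricts the coefficient of $J_\nu$ in $\mathcal O(-k)J_\mu(k)$ to the form $(\lambda_e\Pi_{\mu\nu}+\lambda_o\epsilon_{\mu\nu\rho}\hat k_\rho)/|k|$. Equation (4) gives

$$
S_A=\frac{\Delta_M}{4\pi}\big(|\lambda_e|^2\Delta_A+|\lambda_o|^2\Delta_V\big)+O(\Delta^3).\tag{18}
$$

If either coefficient is nonzero, this is positive when all three disorders are present.

If both vanish, then $\langle JJ\mathcal O\rangle=0$ and $\mathcal O$ does not appear in the soft limit above. Equation (16) then holds unchanged. The additional third-order terms containing $\Delta_M$ are squares, so again $S_A>0$.

***Case $\nu<1$.*** The coupling $\Delta_M$ has the positive eigenvalue $2/\nu-2$ and a non-negative source. It cannot be stationary at a small positive value.

**In all three cases there is no perturbative fixed point with $\Delta_M,\Delta_V,\Delta_A>0$.**

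## V. Large N expansion

At large $N$ the Coulomb interaction need not be weak. Following Ref. [4], we set

$$
w=\pi N\alpha/8,\qquad \phi=(\theta/16)^2,\qquad \lambda=1+\phi .
$$

We keep $w$ and $\phi$ finite, take $\theta\ge0$, and let the variances be of order $1/N$.

### A. The limit N = ∞

Let $A_T=B/|k|$ denote the transverse vector potential, and let $\tilde V,\tilde A_T$ be the screened potentials seen by the fermions. The induced density is $-N|k|\tilde V/16$, and the magnetic energy is $N|k||\tilde A_T|^2/32$.

Attaching a flux $\theta/N$ to each particle gives $(1+w)\tilde V-\sqrt\phi\,\tilde A_T=V$ and $\sqrt\phi\,\tilde V+\tilde A_T=A_T$. Hence, as in Ref. [4],

$$
\tilde V=\frac{V+\sqrt\phi\,A_T}{\lambda+w},\qquad
\tilde A_T=\frac{-\sqrt\phi\,V+(1+w)A_T}{\lambda+w}.\tag{19}
$$

This map is invertible. We denote the covariance matrix of $(V,A_T)$ by $\Sigma$, and allow it to acquire off-diagonal entries during the flow. The screened matrix $\tilde\Sigma$ has diagonal entries $\tilde\Delta_V,\tilde\Delta_A$ and off-diagonal entry $\tilde C$.

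### B. The 1/N correction

For a Euclidean three-momentum $q$, put $s=|\mathbf k|/|q|=\sin\vartheta$. Let $e_2$ be the purely spatial unit vector transverse to $q$, and $e_1$ the other transverse unit vector. In this basis the inverse gauge propagator is

$$
\frac{N|q|}{16}\begin{pmatrix}1&\phi^{-1/2}\\-\phi^{-1/2}&1+ws/\phi\end{pmatrix}.
$$

The diagonal entries of the propagator are

$$
\mathcal D_1=\frac{16}{N|q|}\,\frac{\phi+ws}{\lambda+ws},\qquad
\mathcal D_2=\frac{16}{N|q|}\,\frac{\phi}{\lambda+ws}.
$$

The off-diagonal entries affect only the mass. To first order in the external momentum $p$, the inverse fermion propagator $i\gamma\cdot p$ changes by

$$
-i\int\frac{d^3q}{(2\pi)^3q^2}\Big\{\mathcal D_1\big[\gamma\cdot p-2(e_2\cdot p)\,\gamma\cdot e_2\big]+\mathcal D_2\big[\gamma\cdot p-2(e_1\cdot p)\,\gamma\cdot e_1\big]\Big\}.
$$

The difference of the spatial and temporal coefficients gives

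$$
\delta\ln v=\int\frac{d^3q}{(2\pi)^3q^2}\,\big[\mathcal D_1+(1-3s^2)\mathcal D_2\big].
$$

Adding the free-fermion disorder terms [1], with screened variances, we obtain

$$
z-1=\frac{\Delta_M+\tilde\Delta_V+2\tilde\Delta_A}{2\pi}-F,\qquad
F=\frac4{\pi^2N}\int_0^\pi d\vartheta\;s\,\frac{ws+\phi(2-3s^2)}{\lambda+ws}.\tag{20}
$$

At $\phi=0$ this is the known result for graphene [6,7].

Because $\int_0^\pi s(2-3s^2)\,d\vartheta=0$, we may subtract the value of the integrand at $w=0$:

$$
F=\frac{4w}{\pi^2N\lambda}\int_0^\pi d\vartheta\;s\,h(s)\,\big[1+\phi(3s^2-1)\big],\qquad h(s)=\frac{s}{\lambda+ws}.\tag{21}
$$

The function $h$ is increasing, so $h(s)(3s^2-1)\ge h(1/\sqrt3)(3s^2-1)$. Also $\int_0^\pi s(3s^2-1)\,d\vartheta=2$. Therefore **$F>0$ for all $w>0$ and all $\phi$**. The clean model has no fixed point at finite $w>0$, which confirms the finding of Ref. [10].

For small $w$, Eqs. (19)–(21) give

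$$
b_V=\frac{1+2\phi}{2\pi\lambda^2},\qquad b_A=\frac{2+\phi}{2\pi\lambda^2},\qquad b_C=\frac{4+5\phi}{16\lambda^2}.
$$

All three agree with Eq. (11) for $n_F/c_T=1/\lambda^2$ and $n_B/c_T=\phi/\lambda^2$. This is an independent check of Sec. III. It also shows that $n_B>0$ at large $N$ for every $\theta\ne0$.

The disagreement with Refs. [3,4] can be located exactly. After the substitution $s=(1-x^2)/(1+x^2)$, the function $\beta^p(w)/w$ of Ref. [4] equals $(w\partial_w+2\phi\,\partial_\phi)F$. The coefficient of the logarithm is $F$ itself, without these derivatives. With them, the slope at small $w$ is proportional to $4+3\phi-5\phi^2$. This is negative for $\phi>1.24$, in conflict with the bound (12).

We turn to the sources. By Eq. (A1), two screened potentials generate the mass $\int_k2\tilde V(k)\tilde A_T(-k)/|k|$. At $\Delta_M=0$ this gives

$$
\frac{d\Delta_M}{dl}=\frac2\pi\big(\tilde\Delta_V\tilde\Delta_A+\tilde C^2\big).\tag{22}
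$$

Equation (A1) also shows that $M$ and $\tilde V$ generate a vector potential of amplitude $2/|k|$ along $\hat{\mathbf n}$.

At the same order, closed fermion loops generate random couplings to the emergent field strengths $b$ and $\mathbf e$ [9,10]. Time reversal of the free loop permits only $M\tilde V\,b$ and $M\tilde A\,\mathbf e$.

- The first is a scalar potential, because the Chern–Simons constraint ties $b$ to $\rho$.
- The second is removed by shifting the emergent vector potential. This contributes to $\mathbf A$ and, through the Coulomb term, to $V$.

The component of $\delta\mathbf A$ along $\hat{\mathbf n}$ therefore involves $M(\tilde V+\kappa\tilde A_T)$, for some constant $\kappa$. Its value is not needed, since minimizing over $\kappa$ gives

$$
S_A\ge\frac{\Delta_M}{\pi}\min_\kappa{\rm Var}\big(\tilde V+\kappa\tilde A_T\big)=\frac{\Delta_M}{\pi}\,\frac{\det\tilde\Sigma}{\tilde\Delta_A}.\tag{23}
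$$

Suppose that $\det\Sigma>0$, and hence $\det\tilde\Sigma>0$. If $\Delta_M=0$, Eq. (22) is positive. If $\Delta_M>0$, Eq. (23) is positive. Such a point is never fixed.

By Sec. II, each RG step adds a non-negative matrix to the covariance of $(V/w,A_T)$. So $\det\Sigma/w^2$ cannot decrease. Nor can $w$ tend to zero: $F$ would vanish, while the disorder term in Eq. (20) would stay positive, making $w$ grow.

**No flow that starts with $\Delta_V\Delta_A>0$ ends at a weak-disorder fixed point with finite $w$.**

#### 1. Integer transition ($\phi=0$)

The line with only $\Delta_A$ and $w$ nonzero exists at this order. By the result just obtained, an arbitrarily small $\Delta_V$ prevents the flow from returning to it. The segment $1<w<1.31$ proposed in Ref. [4] is therefore not stable. Foster and Aleiner [6] found the corresponding instability in graphene.

#### 2. Fractional transition ($\phi>0$)

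For independent $V$ and $A_T$, Eq. (19) makes both $\tilde\Delta_V$ and $\tilde\Delta_A$ positive as soon as either bare variance is positive. Equation (22) then generates mass disorder. The plane at $\Delta_M=0$ proposed in Ref. [4] thus contains no disordered fixed points.

## VI. Conclusion

The one-loop effects of the Coulomb interaction and of potential disorder at a conformal quantum Hall transition are fixed by $n_F/c_T$ and $n_B/c_T$. Unitarity determines their signs, so the results apply at $N=1$ and at any statistical angle.

A weak Coulomb interaction is always marginally irrelevant in the clean system. For $\nu>1$ it can balance the disorder and hold $z$ at 1, up to corrections of order $\Delta^2$, over lengths as large as $\exp({\rm const}/\Delta^2)$. It cannot do so indefinitely, because fast fluctuations of the potentials generate new random flux at every scale.

The analysis is perturbative in the disorder and, at finite $N$, in the Coulomb coupling. We have established the signs of $s_0$ and $s_2$ but not their values, which require the full four-current correlator. We have not treated rare regions or $w=\infty$, and we have not identified the strong-disorder end point of the flow.

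## Appendix: Free-field coefficients

Take $\mathbf k=k\hat{\mathbf x}$ and $\hat{\mathbf n}=\hat{\mathbf y}$. In a one-particle state of energy $E=|\mathbf p|$, the integrated operators $T_{00}$, $P_y$ and $T_{yy}$ have the values $E$, $p_y$ and $p_y^2/E$.

***Fermion in static potentials.*** Let $H_0=\boldsymbol\sigma\cdot\mathbf p$, with perturbation $Ue^{ikx}+\text{h.c.}$ and $U=V-A\sigma_y+M\sigma_z$. At second order,

$$
\delta H=U^\dagger G_+U+UG_-U^\dagger,
$$

$$
G_\pm=\frac1{E-\boldsymbol\sigma\cdot(\mathbf p\pm\mathbf k)}=\mp\frac{\sigma_x}k-\frac{X}{k^2}+\dots,\qquad X=E-p_x\sigma_x+p_y\sigma_y .
$$

The terms of order $1/k$ are

$$
-\frac{2i}k\Big[(VA^*-V^*A)\,\sigma_z+(VM^*-V^*M)\,\sigma_y+(MA^*-M^*A)\Big].\tag{A1}
$$

On shell $\langle\boldsymbol\sigma\rangle=\mathbf p/E$. It follows that $\langle X\rangle=2p_y^2/E$, $\langle\sigma_yX\sigma_y\rangle=2E$ and $\langle\{\sigma_y,X\}\rangle=4p_y$. For $M=0$, the terms of order $1/k^2$ then give

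$$
\delta E_F=-\frac{4\,|p_yV-EA|^2}{Ek^2}.\tag{A2}
$$

***Boson in static potentials.*** The wave operator is $(E-V)^2-(\mathbf p-\mathbf A)^2$. The terms $V^2-A^2$ shift the mass. The linear vertex is $2(p_yA-EV)$, and each of the two intermediate propagators is $-1/k^2$. The wave operator therefore gains $8|EV-p_yA|^2/k^2$, so

$$
\delta E_B=-\frac{4\,|EV-p_yA|^2}{Ek^2}.\tag{A3}
$$

Weighting (A2) by $n_F/c_T$ and (A3) by $n_B/c_T$ gives Eq. (8).

***Coulomb interaction.*** For the fermion, the exchange self-energy is

$$
\int\frac{d^2k}{(2\pi)^2}\,\frac{\pi\alpha\;\boldsymbol\sigma\cdot\hat{\mathbf k}}{|\mathbf k-\mathbf p|}=\frac{\alpha l}4\,\boldsymbol\sigma\cdot\mathbf p .
$$

For the boson, put $E_k=|\mathbf p+\mathbf k|$. Up to a constant, the inverse propagator $\omega^2+p^2$ changes by

$$
-\int\frac{d\Omega\,d^2k}{(2\pi)^3}\,\frac{2\pi\alpha}{k}\,\frac{(2\omega+\Omega)^2}{(\omega+\Omega)^2+E_k^2}
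=\pi\alpha\int\frac{d^2k}{(2\pi)^2}\,\frac{E_k^2-\omega^2}{kE_k}.
$$

The angular average of $E_k$ is $k+p^2/4k+\dots$. The logarithmic part is thus $\alpha l\,(p^2/8-\omega^2/2)$, which gives $d\ln v/dl=5\alpha/16$.

***Check of Eq. (16).*** For the free fermion, let the two scalar potentials carry momenta $(k,0)$ and $(0,q)$, and let $A$ point along $y$. At zero external energy and momentum the propagator is $-\boldsymbol\sigma\cdot\mathbf k/k^2$. The six orderings of the three vertices sum to

$$
\delta H=V_1V_3A\left[-\frac{4\sigma_y}{k^2+q^2}+\frac{4k\,\sigma_x}{q\,(k^2+q^2)}\right].
$$

The part even in $k$ is $\delta A_y=4V_1V_3A/(k^2+q^2)$. As $q\to0$ this reproduces Eq. (16) with $c_J=c_T$.
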